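\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{enumerate}

\newcommand{\Prim}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\Icrit}{I_{\mathrm{crit}}}
\newcommand{\gright}{\gamma_{\mathrm{right}}}
\newcommand{\gleft}{\gamma_{\mathrm{left}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\title{A short proof of the asymptotic formula\\ for lattice convex chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The formula of Bureaux and Enriquez for the number of lattice convex chains
from $(0,0)$ to $(n,n)$ is proved by dominated convergence in a single Fourier
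integral. The domination comes from the pigeonhole principle, since more than
half of the points of a square are primitive. The proof uses no Barnes zeta
function, solves no saddle point equation and quotes no local limit theorem.
\end{abstract}

A \emph{lattice convex chain} is a polygonal line which starts at the origin
and whose successive edges are finitely many nonzero vectors of $\ZZ_+^2$ with
strictly increasing slopes in $[0,+\infty]$. We write $p(n)$ for the number of
chains which end at $(n,n)$.

The enumeration of convex lattice polygons goes back to Arnold~\cite{Arnold}.
In the mid-1990s, B\'ar\'any~\cite{Barany}, Vershik~\cite{Vershik} and
Sinai~\cite{Sinai} found that
\[
  \log p(n)\sim 3\kappa^{1/3}n^{2/3},\qquad \kappa=\frac{\zeta(3)}{\zeta(2)}.
\]
Sinai's method rests on a two-dimensional local limit theorem, which Bogachev
and Zarbaliev~\cite{BZ} proved in 2011. Five years later, Bureaux and
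Enriquez~\cite{BE} obtained an equivalent of $p(n)$ itself.

\begin{theorem}[Bureaux--Enriquez]\label{thm:formula}
Let $\Icrit$ be the contour integral \eqref{eq:Icrit} below. Then, as
$n\to\infty$,
\begin{equation}\label{eq:main}
  p(n)\sim
  \frac{e^{-2\zeta'(-1)}}{(2\pi)^{7/6}\sqrt3\,\kappa^{1/18}\,n^{17/18}}
  \exp\left[3\kappa^{1/3}n^{2/3}
  +\Icrit\left(\left(\frac\kappa n\right)^{1/3}\right)\right].
\end{equation}
If the non-trivial zeros $\rho$ of $\zeta$ are all simple, one has in addition
\begin{equation}\label{eq:series}
  \Icrit(\beta)=\sum_\rho
  \frac{\Gamma(\rho)\zeta(\rho+1)\zeta(\rho-1)}{\zeta'(\rho)\beta^\rho},
\end{equation}
the terms being grouped as in \eqref{eq:residues}.
\end{theorem}

They deduced from it the following criterion.

\begin{theorem}[Bureaux--Enriquez]\label{thm:rh}
The Riemann Hypothesis is equivalent to the estimate
\begin{equation}\label{eq:H}\tag{H}
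  \log p(n)=3\kappa^{1/3}n^{2/3}+O(n^{1/6+\epsilon})
  \qquad\text{for every }\epsilon>0.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:formula} in \cite{BE} has four parts. The
partition function is expanded on the diagonal by a Mellin transform. Its
partial derivatives are estimated through the analytic continuation of the
Barnes zeta function. An implicitly calibrated parameter is expanded in terms
of $n$. Finally, the local limit theorem of \cite{BZ} is invoked; its proof and
the moment estimates behind it fill Sections~6 and~7 of that paper.
Buffi\`ere~\cite{Buffiere} and Bodini and Buffi\`ere~\cite{BB} have since
counted lattice zonotopes in every dimension. They also continue Barnes-type
series, and conclude by a multidimensional saddle point analysis.

Here we keep only the first part, which is what produces $\Icrit$ and the
constant $\zeta'(-1)$. The other three are replaced by two elementary lemmas on
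the integrand of Fourier's inversion formula. Lemma~\ref{lem:limit} reads its
pointwise limit off one Cauchy integral, with no estimate of second or higher
moments. Lemma~\ref{lem:domination}, which is the main point, bounds it on the
whole torus at once by pairing primitive vectors, so that the torus is never
split into regions. The only results we quote are textbook properties of
$\Gamma$ and $\zeta$.

Several ingredients are borrowed. The Mellin computation and the deduction of
Theorem~\ref{thm:rh} follow \cite{BE}, and we include them in full. M\"obius
inversion, and the fact that the explicit parameter $(\kappa/n)^{1/3}$ is
accurate enough, are in \cite[Sections 3 and 5]{BZ}. Obtaining coefficients
from the $L^1$ convergence of characteristic functions is the method used by
B\'aez-Duarte~\cite{BD} for ordinary partitions. Cauchy's estimates serve in
\cite{BB} to bound derivatives at complex points. Our pairing is akin to the
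extraction of a Bernoulli part in local limit theory~\cite{DM}, and to the
use of arithmetic progressions of primitive vectors by Buffi\`ere and
Marchal~\cite{BM}.

The zeros of $\zeta$ had already appeared, by a similar Mellin computation, in
the work of Bodini, Duchon, Jacquot and Mutafchiev~\cite{BDJM} on digitally
convex polyominoes. The last section shows that the same lemmas settle that
problem as well.

\section{The partition function}

\subsection{Fourier inversion and overall strategy}

Let $\Prim=\{\bv\in\ZZ_+^2:\gcd(v_1,v_2)=1\}$ be the set of primitive vectors.
Every edge of a chain is a positive multiple of a unique $\bv\in\Prim$, and a
chain is determined by its set of edges. Choosing a chain therefore amounts to
choosing a multiplicity in $\ZZ_+$ for each $\bv\in\Prim$, all but finitely
many being zero (an encoding which goes back to Jarn\'{\i}k~\cite{Jarnik}).
Hence, for $\bz\in\CC^2$ with $\Re z_1,\Re z_2>0$, the partition function is
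\begin{equation}\label{eq:Z}
  \sum_{\text{chains}}e^{-\bz\cdot(\text{endpoint})}
  =\prod_{\bv\in\Prim}\frac1{1-e^{-\bz\cdot\bv}}=e^{F(\bz)},
  \qquad
  F(\bz)=\sum_{m\geq1}\sum_{\bv\in\Prim}\frac{e^{-m\bz\cdot\bv}}m .
\end{equation}
These series converge absolutely and locally uniformly. The function $F$ is
thus holomorphic, and it is symmetric in $z_1,z_2$. We put $\one=(1,1)$,
$L(\beta)=F(\beta\one)$ and $\|\bt\|=\max(|t_1|,|t_2|)$. For $\beta>0$ and
$\bt\in\RR^2$, let
\[
  \psi_\beta(\bt)=F(\beta\one+i\beta^2\bt)-F(\beta\one)
  +\frac{i\kappa}\beta(t_1+t_2).
\]

For $\bz=\beta\one+i\btheta$, the left-hand side of \eqref{eq:Z} is a Fourier
series in $\btheta\in[-\pi,\pi]^2$, in which $e^{-in(\theta_1+\theta_2)}$ has
coefficient $p(n)e^{-2n\beta}$. Extracting it and substituting
$\btheta=\beta^2\bt$ gives
\begin{equation}\label{eq:fourier}
  p(n)=\frac{\beta^4e^{2n\beta+L(\beta)}}{4\pi^2}
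  \int_{\|\bt\|\leq\pi/\beta^2}e^{\psi_\beta(\bt)}\,d\bt
  \qquad\text{for }\beta=\left(\frac\kappa n\right)^{1/3}.
\end{equation}
It remains to expand $L(\beta)$ as $\beta\to0$, to find the limit of the
integrand, and to dominate it.

\subsection{Series representation of the partition function}

The sum over all nonzero lattice vectors is geometric:
\[
  G(\bz)=\sum_{\bv\in\ZZ_+^2\setminus\{0\}}e^{-\bz\cdot\bv}
  =\frac1{(1-e^{-z_1})(1-e^{-z_2})}-1 .
\]
If $\Re z_1,\Re z_2\geq x>0$, then $e^x-1\geq\max(x,x^2/2)$ yields
\begin{equation}\label{eq:Gbound}
  |G(\bz)|\leq G(x\one)=\frac1{(e^x-1)^2}+\frac2{e^x-1}\leq\frac5{x^2}.
\end{equation}
The indicator of $\Prim$ is $\sum_{d\mid\gcd(v_1,v_2)}\mu(d)$, where $\mu$ is
the M\"obius function. Therefore
\begin{equation}\label{eq:mobius}
  F(\bz)=\sum_{m,d\geq1}\frac{\mu(d)}m\,G(md\,\bz),
\end{equation}
the rearrangement being justified by \eqref{eq:Gbound}.

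\section{Three estimates on the partition function}

\subsection{Expansion on the diagonal}

Write $y=\Im s$. By the classical zero-free region
\cite[Theorem 3.8 and (3.11.8)]{Titchmarsh}, for every small enough
$A\in(0,\frac13)$,
\[
  \zeta(s)\neq0\quad\text{and}\quad\frac1{\zeta(s)}=O\bigl(\log(2+|y|)\bigr)
  \qquad\text{when }\Re s\geq1-\frac A{\log(2+|y|)}.
\]
Fix such an $A$. Let $\gright$ be the boundary of this region, oriented
upwards, and let $\gleft$ be its image under $s\mapsto1-s$, oriented downwards.
Their union $\gamma$ surrounds the non-trivial zeros of $\zeta$. As in
\cite{BE}, we set
\begin{equation}\label{eq:Icrit}
  \Icrit(\beta)=\frac1{2i\pi}\int_\gamma M(s)\beta^{-s}\,ds,
  \qquad
  M(s)=\Gamma(s)\zeta(s+1)\left(1+\frac{\zeta(s-1)}{\zeta(s)}\right).
\end{equation}

Let $S$ be the part of the strip $-\frac12\leq\Re s\leq3$ which lies on or
outside $\gamma$. By the bound above and the functional equation, $1/\zeta$
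grows at most polynomially in $S$ as $|y|\to\infty$. So do $\zeta(s\pm1)$ and,
by Stirling's formula, $e^{\pi|y|/2}\Gamma(s)$. Hence $M(s)=O(e^{-|y|})$ in $S$
as $|y|\to\infty$. This makes the integrals in the next proof absolutely
convergent, and justifies moving their paths within $S$. The only poles of $M$
in $S$ are a double pole at $0$ and a simple pole at $2$, with residue
$\kappa$.

\begin{lemma}\label{lem:diagonal}
As $\beta\to0$,
\begin{enumerate}[(i)]
\item $\displaystyle L'(\beta)=-\frac{2\kappa}{\beta^3}+o(\beta^{-2})$;
\item $\displaystyle L(\beta)=\frac\kappa{\beta^2}+\Icrit(\beta)
  -\frac76\log\beta-2\zeta'(-1)-\frac16\log(2\pi)+O(\beta^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G(x\one)=\sum_{k\geq1}(k+1)e^{-kx}$ and
$e^{-x}=\frac1{2i\pi}\int_{3-i\infty}^{3+i\infty}\Gamma(s)x^{-s}ds$ for $x>0$.
So \eqref{eq:mobius} and Fubini's theorem give
\begin{equation}\label{eq:mellin}
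  L(\beta)=\sum_{m,d,k\geq1}\frac{\mu(d)(k+1)}m\,e^{-mdk\beta}
  =\frac1{2i\pi}\int_{3-i\infty}^{3+i\infty}M(s)\beta^{-s}\,ds .
\end{equation}
Moving the path across the pole at $2$, we find
\[
  L(\beta)-\frac\kappa{\beta^2}
  =\frac1{2i\pi}\int_{\gright}M(s)\beta^{-s}\,ds
  =\Icrit(\beta)-\frac1{2i\pi}\int_{\gleft}M(s)\beta^{-s}\,ds .
\]
The derivative of the middle expression, multiplied by $\beta^2$, is
$-\frac1{2i\pi}\int_{\gright}sM(s)\beta^{1-s}ds$. Since $\Re s<1$ on
$\gright$, it tends to $0$ by dominated convergence. This is (i).

For (ii), move $\gleft$ to the line $\Re s=-\frac12$, where the integral is
$O(\beta^{1/2})$. This gives
\[
  L(\beta)=\frac\kappa{\beta^2}+\Icrit(\beta)
  +\operatorname*{Res}_{s=0}M(s)\beta^{-s}+O(\beta^{1/2}).
\]
Near $0$ we have $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$, because Euler's constant
enters the two factors with opposite signs. The residue is therefore the
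derivative at $0$ of $(1+\zeta(s-1)/\zeta(s))\beta^{-s}$. From
$\zeta(-1)=-\frac1{12}$, $\zeta(0)=-\frac12$ and
$\zeta'(0)=-\frac12\log(2\pi)$, it equals
$-\frac76\log\beta-2\zeta'(-1)-\frac16\log(2\pi)$.
\end{proof}

\subsection{Limit of the integrand}

\begin{lemma}\label{lem:limit}
For every $\bt\in\RR^2$, we have
$\psi_\beta(\bt)\to-\kappa(t_1^2+t_1t_2+t_2^2)$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Suppose that $\Re z_1,\Re z_2\geq\frac12$. Then $x^2G(x\bz)$ tends to
$1/(z_1z_2)$ as $x\to0$, and by \eqref{eq:Gbound} its modulus is at most $20$
for all $x>0$. By \eqref{eq:mobius}, it follows that $\beta^2F(\beta\bz)$ is
bounded uniformly in $\beta$ and $\bz$, and that
\[
  \beta^2F(\beta\bz)
  =\sum_{m,d\geq1}\frac{\mu(d)}{m^3d^2}\,(md\beta)^2G(md\beta\,\bz)
  \xrightarrow[\beta\to0]{}\frac\kappa{z_1z_2}.
\]
Choose $r>0$ with $r\|\bt\|\leq\frac12$. On the disc $|u|\leq r$, the
holomorphic functions $f_\beta(u)=\beta^2F(\beta(\one+iu\bt))$ thus converge
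boundedly to
\[
  f(u)=\frac\kappa{(1+iut_1)(1+iut_2)}
  =\kappa-i\kappa(t_1+t_2)u-\kappa(t_1^2+t_1t_2+t_2^2)u^2+\cdots .
\]
Cauchy's formula, valid for $\beta<r$, now shows that
\[
  \frac{f_\beta(\beta)-f_\beta(0)-\beta f_\beta'(0)}{\beta^2}
  =\frac1{2i\pi}\oint_{|u|=r}\frac{f_\beta(u)\,du}{u^2(u-\beta)}
  \xrightarrow[\beta\to0]{}
  \frac1{2i\pi}\oint_{|u|=r}\frac{f(u)\,du}{u^3},
\]
and the limit is $-\kappa(t_1^2+t_1t_2+t_2^2)$. The left-hand side is
$\psi_\beta(\bt)+o(1)$ because, by the symmetry of $F$ and
Lemma~\ref{lem:diagonal}(i),
\[
  f_\beta'(0)=\frac i2\,\beta^3L'(\beta)(t_1+t_2)
  =-i\kappa(t_1+t_2)+o(\beta).\qedhere
\]
\end{proof}

\subsection{Domination of the integrand}

\begin{lemma}\label{lem:domination}
There is a constant $c>0$ such that, for $0<\beta\leq1$ and
$\|\bt\|\leq\pi/\beta^2$,
\[
  \Re\psi_\beta(\bt)\leq-c\min(\|\bt\|,\|\bt\|^2).
\]
\end{lemma}

\begin{proof}
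Put $\btheta=\beta^2\bt$ and $\tau=\|\btheta\|\leq\pi$. By symmetry we may
assume that $\tau=|\theta_1|$. Let $h=\lfloor\pi/\max(\tau,\beta)\rfloor\geq1$.
Since $h\tau\leq\pi$, and $\lfloor x\rfloor\geq x/2$ for $x\geq1$,
\begin{equation}\label{eq:step}
  |1-e^{ih\theta_1}|\geq\frac{2h\tau}\pi\geq\frac\tau{\max(\tau,\beta)}
  =\min(1,\beta\|\bt\|).
\end{equation}

Let $N$ be the least multiple of $2h$ with $N\geq1/\beta$. As $h\leq\pi/\beta$,
we have $N\leq8/\beta$. Cut each row of the square $Q=\{1,\dots,N\}^2$ into
blocks of length $2h$, and match the two halves of each block. This partitions
$Q$ into $N^2/2$ pairs $\{\bv,\bv+(h,0)\}$. The number of non-primitive points
of $Q$ is at most
\[
  \sum_{q\text{ prime}}\left\lfloor\frac Nq\right\rfloor^2
  \leq N^2\Bigl(\frac14+\sum_{j\geq1}\frac1{(2j+1)^2}\Bigr)
  =\Bigl(\frac{\pi^2}8-\frac34\Bigr)N^2<0.49\,N^2 .
\]
Hence at least $N^2/100$ of the pairs consist of two primitive vectors. Every
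pair $\{\bv,\bv'\}$ satisfies
\[
  |1-e^{i\btheta\cdot\bv}|^2+|1-e^{i\btheta\cdot\bv'}|^2
  \geq\tfrac12|e^{i\btheta\cdot\bv}-e^{i\btheta\cdot\bv'}|^2
  =\tfrac12|1-e^{ih\theta_1}|^2 .
\]

By \eqref{eq:Z} and the identity $1-\cos x=\frac12|1-e^{ix}|^2$,
\[
  -\Re\psi_\beta(\bt)=\sum_{m\geq1}\sum_{\bv\in\Prim}
  \frac{e^{-m\beta(v_1+v_2)}}{2m}\,|1-e^{im\btheta\cdot\bv}|^2 .
\]
All terms are nonnegative. Keep only those with $m=1$ and $\bv$ in a primitive
pair. For these $\beta(v_1+v_2)\leq16$, so that \eqref{eq:step} gives
\[
  -\Re\psi_\beta(\bt)\geq\frac{e^{-16}}{400}\,N^2\,|1-e^{ih\theta_1}|^2
  \geq\frac{e^{-16}}{400}\min(\beta^{-2},\|\bt\|^2).
\]
The lemma follows, since $\beta^{-2}\geq\|\bt\|/\pi$.
\end{proof}

\section{Proof of the theorems}

\subsection{The asymptotic formula}

By Lemmas~\ref{lem:limit} and~\ref{lem:domination} and dominated convergence,
the integral in \eqref{eq:fourier} tends to
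\[
  \int_{\RR^2}e^{-\kappa(t_1^2+t_1t_2+t_2^2)}\,d\bt=\frac{2\pi}{\sqrt3\,\kappa}.
\]
Using $n\beta=\kappa/\beta^2$ and then Lemma~\ref{lem:diagonal}(ii), we obtain
\begin{equation}\label{eq:equiv}
  p(n)\sim\frac{\beta^4}{2\pi\sqrt3\,\kappa}\,e^{2\kappa/\beta^2+L(\beta)}
  \sim\frac{e^{-2\zeta'(-1)}\beta^{17/6}}{(2\pi)^{7/6}\sqrt3\,\kappa}\,
  e^{3\kappa/\beta^2+\Icrit(\beta)} .
\end{equation}
As $\beta=(\kappa/n)^{1/3}$, this is \eqref{eq:main}.

For the series we use, like \cite{BE}, a theorem of Valiron
\cite[Theorem 9.7]{Titchmarsh}. It provides a constant $\alpha$ and, for all
large integers $k$, heights $T_k\in(k,k+1)$ such that
$|\zeta(\sigma\pm iT_k)|\geq T_k^{-\alpha}$ for $-1\leq\sigma\leq2$. Truncate
$\gamma$ at the heights $\pm T_k$ and close it by two horizontal segments. On
these segments $M(s)=O(e^{-T_k})$, so the residue theorem gives
\begin{equation}\label{eq:residues}
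  \Icrit(\beta)=\lim_{k\to\infty}\sum_{|\Im\rho|<T_k}
  \operatorname*{Res}_{s=\rho}M(s)\beta^{-s}.
\end{equation}
In particular, $\Icrit$ does not depend on $A$. At a simple zero $\rho$, the
residue is the general term of \eqref{eq:series}. Theorem~\ref{thm:formula} is
proved. \qed

\subsection{The criterion for the Riemann Hypothesis}

Let $R(\beta)=L(\beta)-\kappa/\beta^2$ and $\beta_n=(\kappa/n)^{1/3}$. The
first equivalent in \eqref{eq:equiv} shows that
\[
  \log p(n)=3\kappa^{1/3}n^{2/3}+R(\beta_n)+O(\log n).
\]
Moreover $\beta_n-\beta_{n+1}=O(\beta_n^4)$, and $R'(\beta)=o(\beta^{-2})$ by
Lemma~\ref{lem:diagonal}(i), so $R$ varies by $o(1)$ on
$[\beta_{n+1},\beta_n]$. Thus \eqref{eq:H} is equivalent to
\begin{equation}\label{eq:R}
  R(\beta)=O(\beta^{-1/2-\epsilon})\quad\text{as }\beta\to0,
  \qquad\text{for every }\epsilon>0 .
\end{equation}

Under the Riemann Hypothesis, $1/\zeta(s)=O(1+|\Im s|)$ in each half-plane
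$\Re s\geq\frac12+\epsilon$ \cite[\S14.2]{Titchmarsh}. Moving the path of
\eqref{eq:mellin} to $\Re s=\frac12+\epsilon$, for small $\epsilon$, gives
\eqref{eq:R}.

Conversely, integrate the series in \eqref{eq:mellin} term by term against
$\beta^{s-1}$. For $\Re s>2$ this gives
\[
  M(s)-\frac\kappa{s-2}=\int_0^1R(\beta)\beta^{s-1}\,d\beta
  +\int_1^\infty L(\beta)\beta^{s-1}\,d\beta .
\]
The last integral is entire, since $L$ decays exponentially. If \eqref{eq:R}
holds, the other one is holomorphic for $\Re s>\frac12$, so $M$ has no pole in
the strip $\frac12<\Re s<1$. The product $\Gamma(s)\zeta(s+1)\zeta(s-1)$ has no
zero in that strip, and therefore $\zeta$ has none either. By the functional
equation, this is the Riemann Hypothesis. \qed

\section{Comments on digitally convex polyominoes}

The paths counted in \cite{BDJM} correspond to the chains which have no
horizontal edge and end on the line $x+y=n$. An equivalent of their number
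$\widetilde p(n)$ is derived in \cite[Section 4.2]{BE} from a one-dimensional
local limit estimate, whose proof is omitted there. The three lemmas above give
it directly.

Indeed, removing the vector $(1,0)$ from \eqref{eq:Z} shows that
$\sum_n\widetilde p(n)e^{-nz}=(1-e^{-z})e^{F(z,z)}$. With
$\beta=(2\kappa/n)^{1/3}$, Fourier inversion reads
\[
  \widetilde p(n)=\frac{\beta^3e^{n\beta+L(\beta)}}{2\pi}
  \int_{|t|\leq\pi/\beta^2}\frac{1-e^{-\beta-i\beta^2t}}\beta\,
  e^{\psi_\beta(t,t)}\,dt .
\]
The fraction in the integrand tends to $1$, and its modulus is at most $1+|t|$
when $\beta\leq1$. By Lemmas~\ref{lem:limit} and~\ref{lem:domination}, the
integral tends to $\int_\RR e^{-3\kappa t^2}dt=\sqrt{\pi/(3\kappa)}$.
Lemma~\ref{lem:diagonal}(ii) then yields
\[
  \widetilde p(n)\sim
  \frac{\kappa^{1/9}e^{-2\zeta'(-1)}}{2^{5/9}\sqrt3\,\pi^{2/3}\,n^{11/18}}
  \exp\left[3\left(\frac\kappa4\right)^{1/3}n^{2/3}
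  +\Icrit\left(\left(\frac{2\kappa}n\right)^{1/3}\right)\right].
\]
The formula printed in \cite{BE} has $\kappa^{5/18}$ in place of
$\kappa^{1/9}$. This appears to be a slip in the last step, as the intermediate
estimates given there also lead to $\kappa^{1/9}$.

\end{document}
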